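\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}{Corollary}[athm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\sg}{\Sigma_{g,1}}
\newcommand{\mcg}{\Gamma_{g,1}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
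\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Configuration spaces of surfaces and Chebyshev polynomials]{Configuration spaces of surfaces modulo an odd prime, via Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_{g,1}$ be a compact oriented surface of genus $g$ with one boundary curve, and let $p$ be an odd prime. We give short proofs of the theorems of Bianchi and Stavrou on the homology of the unordered configuration spaces of $\Sigma_{g,1}$ and on the kernel of the mapping class group action. The mod-$p$ computation reduces to dividing $(v+2)^g$ by Chebyshev polynomials, and gives a closed formula for the Betti numbers. The argument also shows that two of the original assertions need correcting: the module structure over the homology of configurations in a disc has extra terms for $g\ge 2p-2$, and the stated generators of the kernel do not suffice for $g=1$, $p\ge7$. We prove the corrected statements.
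\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the space $C_n(\sg)$ of $n$-element subsets of a compact, connected, oriented surface $\sg$ of genus $g$ with one boundary curve. Write $C_\bullet=\coprod_{n\ge0}C_n$, let $D$ be a disc and let $R$ be a commutative ring. The mapping class group $\mcg$ acts on $H_*(C_\bullet(\sg);R)$. Placing a disc next to the boundary also makes this homology a module over the Pontryagin ring $H_*(C_\bullet(D);R)$.

\begin{que}
Which mapping classes act trivially on $H_*(C_n(\sg);R)$?
\end{que}
\begin{que}
What is the module $H_*(C_\bullet(\sg);R)$? For $R=\Fp$, what are its Betti numbers?
\end{que}

Bianchi and Stavrou \cite{BS} treat these questions in three theorems, whose lettering we keep. We give shorter proofs, which assume no result of \cite{BS}. Two of the assertions in \cite{BS} are false as printed: one case of Theorem A(3), and part of the module structure in Theorem C. For each of them we give a counterexample and prove a corrected statement. Everything else in the three theorems is proved as stated there.

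\subsection{The kernel of the action}
Let $\cK_{g,1}\subseteq\mcg$ be the subgroup generated by separating Dehn twists. Let $\cK_{g,1}(p)$ be generated by these and by the $p$th powers of all Dehn twists. Let $\cT_{g,1}$ and $\cT_{g,1}(p)$ be the kernels of the actions on $H_1(\sg;\Z)$ and $H_1(\sg;\Fp)$.

\begin{athm}\label{thm:A}
Let $n\ge2$ and let $p$ be an odd prime.
\begin{enumerate}
\item The group $\cK_{g,1}$ acts trivially on $H_*(C_n(\sg);R)$ for every $R$.
\item For $R=\Z$ and $R=\Q$, the kernel of the action is $\cK_{g,1}$.
\item For $R=\Fp$, the kernel is $\cK_{g,1}(p)$, unless $g=1$ and $p\ge7$. For $g=1$ and all odd $p$, the kernel is $\cT_{1,1}(p)$.
\end{enumerate}
\end{athm}

The exception in (3) is absent from \cite{BS}. It is needed because $\cK_{1,1}(p)$ has infinite index for $p\ge7$.

\subsection{Reduction to Ext groups}
Our algebras and modules carry a $\Z$-grading called \emph{weight}, and $M[d]$ is $M$ with all weights raised by $d$. Let $\Gamma_R(y)$ be the divided power algebra, with basis the elements $y^{[m]}$ of weight $-2m$. Let $\bM_g^R$ be the exterior algebra $\Lambda_R(x_1,\dots,x_{2g})$ on generators of weight $-1$. It is a $\Gamma_R(y)$-module in which $y^{[m]}$ multiplies by the component $\Omega_{2m}$ of weight $-2m$ of
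\[
\prod_{j=1}^g(1+2x_{2j-1}x_{2j}).
\]
Ext groups are bigraded by weight $n$ and cohomological degree $b\ge0$, and we put $H_{n-b}(C_n)$ in bidegree $(n,b)$. (The bar-degree of \cite{BS} is $-b$.) Let $\epsilon$ have bidegree $(1,1)$, and let $R[\cH_g]$ be the symmetric algebra on a free module of rank $2g$ in bidegree $(2,0)$.

\begin{athm}\label{thm:B}
Let $R$ be a commutative ring.
\begin{enumerate}
\item There is an isomorphism of bigraded rings
\[
H_*(C_\bullet(D);R)\cong R[\epsilon]\otimes_R\Ext_{\Gamma_R(y)}(R,R).
\]
\item There is an isomorphism of bigraded modules over this ring
\[
H_*(C_\bullet(\sg);R)\cong R[\epsilon]\otimes_R\Ext_{\Gamma_R(y)}(\bM_g^R,R)\otimes_RR[\cH_g].
\]
\end{enumerate}
The products on the Ext groups are the Yoneda products.
\end{athm}

\subsection{The Ext groups modulo a prime}
Let $p$ be any prime, and put $\Gamma=\Gamma_{\Fp}(y)$, $\fy_i=y^{[p^i]}$ and $A_i=\Fp[\fy_i]/(\fy_i^p)$. The element $y^{[m]}$ is a non-zero multiple of $\prod\fy_i^{m_i}$, where the $m_i$ are the base-$p$ digits of $m$. Hence
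\[
\Gamma=\bigotimes_{i\ge0}A_i,\qquad E:=\Ext_\Gamma(\Fp,\Fp)=\bigotimes_{i\ge0}E_i,\qquad E_i:=\Ext_{A_i}(\Fp,\Fp).
\]
The ring $E_i$ is generated by the class $\alpha_i$ of the extension $A_i/(\fy_i^2)$, of bidegree $(2p^i,1)$, and by a class $\beta_i$ of bidegree $(2p^{i+1},2)$. It is free graded-commutative for odd $p$, while $\beta_i=\alpha_i^2$ for $p=2$.

For odd $p$, the module $\bM_g^{\Fp}$ is a sum of shifts of the modules
\[
B_u=\Fp[z_1,\dots,z_u]/(z_1^2,\dots,z_u^2),\qquad 0\le u\le g.
\]
Here $z_j$ has weight $-2$, and $y^{[m]}$ multiplies by the $m$th elementary symmetric polynomial.

Define the Chebyshev polynomials $Q_n\in\Z[v]$ by $Q_0=0$, $Q_1=1$ and $Q_{n+1}=vQ_n-Q_{n-1}$. Call an integer $n$ \emph{round} if $n=ap^i$ with $1\le a\le p-1$ and $i\ge0$. The next round number is then $n+p^i$, and $Q_n$ is monic of degree $n-1$. So repeated Euclidean division writes each $F\in\Z[v]$ uniquely as
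\begin{equation}\label{eq:division}
F=\sum_{n=ap^i\text{ round}}Q_nF_n,\qquad \deg F_n<p^i.
\end{equation}

\begin{athm}\label{thm:C}
Let $p$ be a prime, let $u,h\ge0$ satisfy $p^h-1\le u\le p^{h+1}-2$, and expand $F=v^u$ as in \eqref{eq:division}. For each round $n$ there is a weighted vector space $U_n$ with Poincar\'e polynomial $s^{n-1-u}F_n(s+s^{-1})$. The $A_i$-module
\[
N_{u,i}=\bigoplus_{a=1}^{p-1}A_i/(\fy_i^a)\otimes U_{ap^i}
\]
has endomorphisms $\theta_0,\dots,\theta_{i-1}$ for which there is an isomorphism of bigraded $E$-modules
\[
\Ext_\Gamma(B_u,\Fp)\cong\bigoplus_{i=0}^h\Big(\Ext_{A_i}(N_{u,i},\Fp)\otimes\bigotimes_{j>i}E_j\Big),
\]
where $E$ acts on the $i$th summand as follows:
\begin{itemize}
\item for $j\ge i$, the ring $E_j$ acts on the corresponding tensor factor;
\item for $j<i$, the class $\beta_j$ acts as zero and $\alpha_j$ acts as $\alpha_i\theta_j^*$.
\end{itemize}
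If $u<2p-2$, all $\theta_j$ vanish.
\end{athm}

Theorem C of \cite{BS} asserts such a decomposition with all $\theta_j$ equal to zero. We therefore recover it in full for $u<2p-2$. For every $u$ we recover it except for the action of the $\alpha_j$ with $j<i$. That part fails at $u=2p-2$, for every $p$ (Proposition \ref{prop:counter}). Remark \ref{rem:explicit} specifies the true module structure up to isomorphism.

\begin{acor}[Betti numbers]\label{cor:betti}
Let $p$ be odd, and expand $F=(v+2)^g$ as in \eqref{eq:division}. Then $\dim H_{m-b}(C_m(\sg);\Fp)$ is the coefficient of $s^mz^b$ in
\[
\frac{1}{(1-sz)(1-s^2)^{2g}}\sum_{n=ap^i}s^{g+1-n}F_n(s+s^{-1})\,
\frac{1+zs^{2n}}{1-z^2s^{2p^{i+1}}}\prod_{j>i}\frac{1+zs^{2p^j}}{1-z^2s^{2p^{j+1}}}.
\]
\end{acor}

For example, for $g=2$ and $p=3$ the input is $(v+2)^2=Q_3+4Q_2+5Q_1$. We do not revisit the other corollaries of \cite{BS}.

\subsection{What is simplified}
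The longest part of \cite{BS} analyses the modules $B_u$. It uses integral Lefschetz theory, sparse subsets, tame modules, barcodes, a free-narrow decomposition and a recursion with spectral sequences. We replace this with two facts. The first is a splitting of a space of polynomials in three variables (Lemma \ref{lem:split}), which lifts \eqref{eq:division} to an isomorphism of modules. The second is an adjunction, which computes the Ext groups of each resulting term (Proposition \ref{prop:thin}).

On the topological side, we attach a cone to the surface itself, so that homeomorphisms preserve a filtration strictly. No cellular approximation is then needed. A single multiplicative expansion of the fundamental group gives both the differential and the action of Dehn twists.

\subsection{Related work}
The homology of $C_\bullet(D)$ is classical \cite{Fuchs,CLM}, and Theorem \ref{thm:B}(1) is due to Markaryan \cite{Markaryan}. For surfaces, the coefficients $\bF_2$ are treated in \cite{BCT,Bianchi} and the coefficients $\Q$ in \cite{BC,DCK,Stavrou}. Idrissi and Roca i Lucio \cite{IR} apply the results of \cite{BS} to the closed torus. They also treat the mod-$p$ Johnson kernel in genus one separately, as the kernel of a homomorphism.

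Parts \ref{part:1} and \ref{part:2} streamline the strategy of \cite{BS}, and owe to it the ring $\cU$ (which goes back to Moriyama \cite{Moriyama}), the bar complex, the K\"unneth argument and the detection of the Johnson homomorphism in $H_2$. The filtration is that of Fuchs \cite{Fuchs}. The monoid of compactified configurations is studied by Randal-Williams \cite{RW}. The map $\mu$ below is a Magnus expansion, whose exterior part is the ``content'' of \cite{Stavrou,BS}.

The idea behind Part \ref{part:3} is that $B_u$ is the restriction of a tilting module for $\SL_2$; compare \cite{McNinch}. Proposition \ref{prop:cheb} is a known consequence of tilting theory \cite{Donkin}, and the link with Chebyshev polynomials is familiar there \cite{Benson,Sheu}. We prove it directly and use none of that theory. Beyond textbook material, our only inputs are the theorems of Johnson and Mennicke stated in Subsection \ref{subsec:recall}. They are used for Theorem \ref{thm:A} alone.

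\part{The action of the mapping class group}\label{part:1}

\section{Compactified configurations on bouquets}

\begin{defn}
Let $(Y,*)$ be a finite pointed CW complex. Let $\cC_n(Y)$ be obtained from $Y^n/\mathfrak S_n$ by collapsing to a point $\infty$ all tuples that contain $*$ or have a repeated entry, with $\cC_0(Y)=S^0$. This is the one-point compactification of $C_n(Y\setminus *)$. Put
\[
\cC(Y)=\bigvee_{n\ge0}\cC_n(Y),\qquad \cU_n(Y)=\widetilde H_*(\cC_n(Y);\Z),\qquad \cU(Y)=\bigoplus_{n\ge0}\cU_n(Y),
\]
with $\cU_n$ in weight $-n$.
\end{defn}

The construction $\cC$ is functorial for pointed maps and preserves pointed homotopies. It satisfies $\cC(Y\vee Y')=\cC(Y)\wedge\cC(Y')$. The fold map $Y\vee Y\to Y$ thus makes $\cU(Y)$ a graded-commutative ring, naturally in $Y$.

Write $S^1=[0,1]/\{0,1\}$ and $\Delta^n=\{0\le t_1\le\dots\le t_n\le1\}$. Then $\cC_n(S^1)=\Delta^n/\partial\Delta^n$, and we call its fundamental class $e_n$.

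\begin{lem}\label{lem:ring}
Let $Y$ be pointed homotopy equivalent to a bouquet of circles $\gamma_1,\dots,\gamma_r$. Then $\cU_n(Y)$ lies in homological degree $n$, and
\[
\cU(Y)=\Lambda_\Z(x_1,\dots,x_r)\otimes\Gamma_\Z(y_1,\dots,y_r),
\]
where $y_j^{[m]}=(\gamma_j)_*e_{2m}$ and $x_jy_j^{[m]}=(\gamma_j)_*e_{2m+1}$.
\end{lem}
\begin{proof}
By the K\"unneth theorem we may take $Y=S^1$. The product is induced by the map $\Delta^a\times\Delta^b\to\Delta^{a+b}$ that sorts the coordinates. Its degree is the sum of the signs of all $(a,b)$-shuffles. This sum is the coefficient of $\sigma^a\rho^b$ in $(\sigma+\rho)^{a+b}$, for variables with $\rho\sigma=-\sigma\rho$. Since $(\sigma+\rho)^2=\sigma^2+\rho^2$ and both squares are central, we get $e_1^2=0$, $e_1e_{2m}=e_{2m+1}$ and $e_{2a}e_{2b}=\binom{a+b}{a}e_{2a+2b}$.
\end{proof}

For $r=1$ we drop the indices and write $x$ and $y$.

\begin{lem}\label{lem:mu}
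For a based loop $w$ in $Y$, put $\mu_n(w)=w_*e_n$ and $\mu(w)=\sum_n\mu_n(w)$. Then $\mu$ is a homomorphism from $\pi_1(Y)$ to the units of $\prod_n\cU_n(Y)$, natural in $Y$.
\end{lem}
\begin{proof}
A product of loops is the pinch map $S^1\to S^1\vee S^1$ followed by the two loops. Cut $\Delta^n$ into pieces according to the number $a$ of coordinates below $\frac12$. Rescaling identifies the $a$th piece with $\Delta^a\times\Delta^{n-a}$, preserving orientations. So the pinch map sends $e_n$ to $\sum_ae_a\times e_{n-a}$, and $\mu(ww')=\mu(w)\mu(w')$. The constant loop has $\mu=1$.
\end{proof}

\begin{nota}
Choose the base point of $\sg$ on the boundary. Put $\pi=\pi_1(\sg)$, $H=\pi^{\mathrm{ab}}$ and $\cU=\cU(\sg)$. Choose standard generators $\gamma_j$ of $\pi$, so that the boundary loop is $\zeta=\prod_{j=1}^g[\gamma_{2j-1},\gamma_{2j}]$. We identify $H$ with $\cU_1$ by $[w]=\mu_1(w)$, so that $\Lambda^2H\subset\cU_2$. Let $\omega=\sum_jx_{2j-1}x_{2j}$.
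\end{nota}

\begin{lem}\label{lem:values}
The map $\mu$ has the following properties.
\begin{enumerate}
\item $\mu([\gamma_{2j-1},\gamma_{2j}])=1+2x_{2j-1}x_{2j}$, which is central. In particular $\zeta_*x=0$ and $\zeta_*y^{[m]}=\Omega_{2m}$.
\item $\mu(\gamma_j)^p\equiv1\pmod p$ for every prime $p$.
\item $\mu_2$ induces a $\mcg$-equivariant isomorphism $H\cong\cU_2/\Lambda^2H$. It is additive on $[\pi,\pi]$, and $\mu_2([w,w'])=2[w][w']$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\mu(\gamma_j)=(1+x_j)\sum_my_j^{[m]}$, and the second factor is central. So (1) follows from $(1+x_1)(1+x_2)(1-x_1)(1-x_2)=1+2x_1x_2$. For (2), we compute $\mu(\gamma_j)^p=(1+px_j)\sum_mp^my_j^{[m]}$. Part (3) follows from $\mu_2(\gamma_j)=y_j$ and $\mu_2(ww')=\mu_2(w)+\mu_2(w')+[w][w']$.
\end{proof}

\section{An equivariant bar complex}

Let $Y$ be either $\sg$ or a point, and let $\zeta\colon S^1\to Y$ be the boundary loop or the constant loop. Let $X$ be the reduced mapping cone of $\zeta$. Thus $X$ is a quotient of $([0,1]\times S^1)\sqcup Y$, in which $\{0\}\times S^1$ is collapsed to $*$ and $\{1\}\times S^1$ is glued to $Y$. We call the coordinate in $[0,1]$ the \emph{height}.

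If $Y$ is a point, then $X=S^2$, and $X\setminus*$ is an open square, our model for $D$. If $Y=\sg$, then $X\setminus*$ is $\sg\setminus*$ with an open collar attached along its boundary arc. The inclusions of the interior of $\sg$ into $\sg$ and into $X\setminus*$ induce homotopy equivalences of configuration spaces. They are equivariant for homeomorphisms fixing $\partial\sg$, extended by the identity on the cone. So we may work with $C_n(X\setminus*)$.

Let $\bar B$ be the normalised bar complex of the $\cU(S^1)$-module $\cU(Y)$. Its terms are
\[
\bar B_b=\cU_{>0}(S^1)^{\otimes b}\otimes\cU(Y),
\]
spanned by symbols $[a_1|\cdots|a_b]\eta$. Let $\bar B_{b,n}$ be the part of weight $-n$.

\begin{prop}\label{prop:bar}
For every $R$ there are isomorphisms
\[
H_{n-b}(C_n(X\setminus*);R)\cong H^b\big(\Hom(\bar B_{*,n},R)\big).
\]
For $Y=\sg$ they are $\mcg$-equivariant, where $\mcg$ acts on $\bar B$ through the factor $\cU$.
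\end{prop}
\begin{proof}
The space $C_n(X\setminus*)$ is an oriented $2n$-manifold. By Poincar\'e duality, the left-hand side is $\widetilde H^{n+b}(\cC_n(X);R)$.

Let $F_b\subset\cC(X)$ consist of $\infty$ and the configurations whose points outside $Y$ have at most $b$ distinct heights. Consider the map
\[
\Delta^b_+\wedge\cC_{>0}(S^1)^{\wedge b}\wedge\cC(Y)\longrightarrow F_b
\]
that places the $j$th configuration on the circle of height $t_j$. It sends $\partial\Delta^b$ into $F_{b-1}$, and it restricts to a homeomorphism onto $F_b\setminus F_{b-1}$. On the face $t_1=0$ it is constant at $\infty$. On the face $t_j=t_{j+1}$ it multiplies two neighbouring factors. On the face $t_b=1$ it lets the last factor act on $\cC(Y)$ through $\zeta$. In other words, the $F_b$ are the skeleta of the bar construction $B(S^0,\cC(S^1),\cC(Y))$.

By Lemma \ref{lem:ring}, the homology of $(F_b,F_{b-1})$ on $n$ points is the free abelian group $\bar B_{b,n}$, concentrated in degree $n+b$. As with cellular chains, these groups form a complex that computes the cohomology of $\cC_n(X)$ with any coefficients. Its differential is the alternating sum of the face maps, which is the bar differential.

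A homeomorphism of $\sg$ fixing the boundary preserves heights, and affects only the factor $\cC(Y)$ above. This gives equivariance.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\subsection{Recollections}\label{subsec:recall}
Let $j\colon[\pi,\pi]\to\Lambda^2H$ be the homomorphism sending $[w,w']$ to $[w]\wedge[w']$. The Johnson homomorphism $\tau\colon\cT_{g,1}\to\Hom(H,\Lambda^2H)$ is given by $\tau(\phi)[w]=j(\phi(w)w^{-1})$.

\begin{thm}[Johnson \cite{J1,J2}; see also \cite{Putman}]\label{thm:johnson}
Let $g\ge2$. The kernel of $\tau$ is $\cK_{g,1}$. Its image is $\Lambda^3H$, embedded by contraction with the intersection form. The image is generated by the values of $\tau$ on bounding pair maps, which are products $T_aT_b^{-1}$ of commuting Dehn twists.
\end{thm}

\begin{thm}[Mennicke \cite{Mennicke}]\label{thm:mennicke}
Let $g\ge2$. The kernel of $\Sp_{2g}(\Z)\to\Sp_{2g}(\Fp)$ is generated by the $p$th powers of the transvections along primitive vectors.
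\end{thm}

These transvections are the images of the non-separating Dehn twists. We also use standard facts in genus one \cite{FM}. The group $\cT_{1,1}=\cK_{1,1}$ is generated by the boundary twist, the quotient of $\Gamma_{1,1}$ by it is $\SL_2(\Z)$, and $\Gamma_{1,1}$ has a central element $\iota$ acting as $-1$ on $H$.

\subsection{Classes that act trivially}
\begin{lem}\label{lem:upper}
The group $\cK_{g,1}$ acts trivially on $\cU$. For odd $p$, the groups $\cK_{g,1}(p)$ and, if $g=1$, $\cT_{1,1}(p)$ act trivially on $\cU\otimes\Fp$.
\end{lem}
\begin{proof}
The components of the $\mu(\gamma_j)$ generate the ring $\cU$, and $\phi_*\mu(w)=\mu(\phi w)$. So it suffices to check that $\mu(\phi\gamma_j)=\mu(\gamma_j)$ for all $j$. The kernel of an action is normal, so we may replace $\phi$ by a conjugate or by its inverse.

A standard separating twist conjugates $\gamma_1,\dots,\gamma_{2l}$ by $\prod_{j\le l}[\gamma_{2j-1},\gamma_{2j}]$ and fixes the other generators. Now apply Lemma \ref{lem:values}(1). The $p$th power of a standard non-separating twist sends $\gamma_2$ to $\gamma_2\gamma_1^p$ and fixes the other generators. Now apply Lemma \ref{lem:values}(2).

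Finally let $g=1$ and $\phi\in\cT_{1,1}(p)$, and work modulo $p$. The element $\mu(\zeta)=1+2\omega$ is central of order $p$. By Lemma \ref{lem:values}, the quotient of $\mu(\pi)$ by it is abelian of exponent $p$. Hence $\mu(\phi w)=\mu(w)\mu(\zeta)^{c(w)}$ for a homomorphism $c\colon\pi\to\Fp$. Since $\iota$ fixes $\zeta$ and commutes with $\phi$, we get $c(w)=c(\iota w)=-c(w)$. So $c=0$.
\end{proof}

\subsection{Detection in second homology}
\begin{lem}\label{lem:lower}
Let $\bF$ be $\Q$ or $\Fp$ with $p$ odd, let $n\ge2$, and let $\phi\in\mcg$ act trivially on $H_2(C_n(\sg);\bF)$. Then $\phi$ acts trivially on $H\otimes\bF$. If moreover $g\ge2$ and $\phi\in\cT_{g,1}$, then $\tau(\phi)$ vanishes in $\Lambda^3H\otimes\bF$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:bar} and duality, $\phi$ acts trivially on $H_{n-2}(\bar B_{*,n}\otimes\bF)$. Since $x^2=0$ and $\zeta_*x=0$, every element $[x|\cdots|x]\eta$ is a cycle. The group $\bar B_{n-1,n}$ is spanned by such cycles and by the elements $[x|\cdots|y|\cdots|x]1$. Hence the component of any boundary in $[x|\cdots|x]\,\cU_2\otimes\bF$ is a multiple of $[x|\cdots|x]\,\omega$. It follows that
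\[
\phi_*\eta-\eta\in\bF\omega\qquad\text{for all }\eta\in\cU_2\otimes\bF.
\]
By Lemma \ref{lem:values}(3), this gives the first claim.

If $\phi\in\cT_{g,1}$, the same lemma gives
\[
\mu_2(\phi w)-\mu_2(w)=\mu_2(\phi(w)w^{-1})=2\tau(\phi)[w].
\]
So all contractions of $\tau(\phi)\in\Lambda^3H\otimes\bF$ are multiples of $\omega$. Suppose that a monomial $x_ax_bx_c$ occurs in $\tau(\phi)$. Then each of $x_ax_b$, $x_ax_c$ and $x_bx_c$ occurs in some contraction. But at most one of the three occurs in $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The group $\Gamma_{0,1}$ is trivial, so let $g\ge1$. By Proposition \ref{prop:bar} and Lemma \ref{lem:upper}, the subgroups named in the theorem act trivially. This proves (1).

A class acting trivially on integral homology acts trivially on rational homology. By Lemma \ref{lem:lower} it then lies in $\cT_{g,1}$, and in $\ker\tau$ if $g\ge2$. In both cases it lies in $\cK_{g,1}$, which proves (2).

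Let $\phi$ act trivially on mod-$p$ homology. Then $\phi\in\cT_{g,1}(p)$ by Lemma \ref{lem:lower}. Suppose $g\ge2$. We may multiply $\phi$ freely by elements of $\cK_{g,1}(p)$, so by Theorem \ref{thm:mennicke} we may assume $\phi\in\cT_{g,1}$. Then $\tau(\phi)\in p\Lambda^3H$ by Lemma \ref{lem:lower}. Since $(T_aT_b^{-1})^p=T_a^pT_b^{-p}\in\cK_{g,1}(p)$, Theorem \ref{thm:johnson} lets us further assume $\tau(\phi)=0$. Then $\phi\in\cK_{g,1}$.

For $g=1$ we have shown that the kernel is $\cT_{1,1}(p)$, and it remains to compare this group with its subgroup $\cK_{1,1}(p)$. The quotient of $\Gamma_{1,1}/\cK_{1,1}(p)$ by the image of $\iota$, which has order at most $2$, is the triangle group $\langle a,b\mid a^2,b^3,(ab)^p\rangle$. For $p=3,5$ this group has order $12,60$, while $\SL_2(\Fp)$ has order $24,120$. So the two subgroups agree. For $p\ge7$ the triangle group is infinite, so they differ.
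\end{proof}

\part{From homology to Ext}\label{part:2}

\section{Proof of Theorem \ref{thm:B}}

The modules $\cU(S^1)$ and $\cU(Y)$ are free over $\Z$. So Proposition \ref{prop:bar} says that
\begin{equation}\label{eq:ext}
H_*(C_\bullet(X\setminus*);R)\cong\Ext_{\cU(S^1)\otimes R}(\cU(Y)\otimes R,R).
\end{equation}

\begin{lem}\label{lem:yoneda}
Under \eqref{eq:ext}, the Pontryagin product and module structure correspond to the Yoneda product.
\end{lem}
\begin{proof}
The Pontryagin structure comes from the open embedding $D\sqcup(X\setminus*)\to X\setminus*$ that puts $D$ at heights below $\frac12$ and compresses the collar to heights above $\frac12$. Under Poincar\'e duality it is induced by the associated collapse map
\[
\cC(X)\longrightarrow\cC(S^2\vee X)=\cC(S^2)\wedge\cC(X).
\]
This map preserves the filtration by the number of heights. On $F_b/F_{b-1}$ it is given by cutting $\Delta^b$ into the pieces $\Delta^a\times\Delta^{b-a}$, as in Lemma \ref{lem:mu}. It therefore induces
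\[
[a_1|\cdots|a_b]\eta\longmapsto\sum_{l=0}^b\pm[a_1|\cdots|a_l]\otimes[a_{l+1}|\cdots|a_b]\eta,
\]
with the Koszul sign for reordering the smash factors. The dual of this map is the concatenation product of bar cochains, which computes the Yoneda product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $\cU(S^1)\otimes R=\Lambda_R(x)\otimes_R\Gamma_R(y)$. By Lemma \ref{lem:values}(1), the module $\cU\otimes R$ is the tensor product of three factors: the trivial $\Lambda_R(x)$-module $R$, the $\Gamma_R(y)$-module $\bM_g^R$, and the free $R$-module $\Gamma_R(y_1,\dots,y_{2g})$.

The cobar complex of $\Lambda_R(x)$ is $R[\epsilon]$ with zero differential, and the dual of the third factor is $R[\cH_g]$. Both are free of finite rank in each weight. So the K\"unneth isomorphism holds over every $R$, and it respects Yoneda products. It introduces no signs, as $\epsilon$ has homological degree $0$. Applying \eqref{eq:ext} and Lemma \ref{lem:yoneda} to $Y=*$ and $Y=\sg$ gives (1) and (2).
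\end{proof}

\part{Computation of the Ext groups}\label{part:3}

In this part $p$ is any prime and tensor products are over $\Fp$. The coproduct $y^{[m]}\mapsto\sum_cy^{[c]}\otimes y^{[m-c]}$ makes $\Gamma$ a cocommutative Hopf algebra, so we can form tensor products and duals of $\Gamma$-modules. Equivalently, a finite-dimensional module carries operators $\rho(\lambda)=\sum_m\lambda^my^{[m]}$ with $\rho(\lambda+\lambda')=\rho(\lambda)\rho(\lambda')$, and these act diagonally on tensor products.

\section{Dividing tensor powers}

\begin{defn}
For $n\ge0$, let $P_n$ be the space of polynomials in $t$ of degree less than $n$, with $t^d$ in weight $2d-n+1$. Let $\Gamma$ act by $\rho(\lambda)f(t)=f(t+\lambda)$, that is, $y^{[m]}t^d=\binom dmt^{d-m}$. Put $V=P_2$.
\end{defn}

We have $B_1\cong V[-1]$, and hence $B_u\cong V^{\otimes u}[-u]$.

Let $n=ap^i$ be round. By Lucas' theorem, $\binom{n-1}m$ is non-zero modulo $p$ for all $0\le m<n$. So $t^{n-1}$ generates $P_n$, and
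\begin{equation}\label{eq:cyclic}
P_n\cong\Gamma/(y^{[m]}:m\ge n)\,[n-1]=A_0\otimes\dots\otimes A_{i-1}\otimes A_i/(\fy_i^a)\,[n-1].
\end{equation}

\begin{lem}\label{lem:split}
If $a,b\ge1$ and $a+b$ is round, then
\[
P_a\otimes V\otimes P_b\cong P_{a+b}\oplus(P_{a-1}\otimes P_b)\oplus(P_a\otimes P_{b-1}).
\]
\end{lem}
\begin{proof}
The left-hand side consists of polynomials in $t_1,t_2,t_3$, with $\Gamma$ acting by simultaneous translation. Setting $t_1=t_2=t_3$ maps it to $P_{a+b}$. By \eqref{eq:cyclic}, this map has a section sending $t^{a+b-1}$ to $t_1^{a-1}t_2t_3^{b-1}$.

The kernel receives a weight-preserving module map from the last two summands,
\[
(f,f')\longmapsto(t_1-t_2)f(t_1,t_3)+(t_2-t_3)f'(t_1,t_3).
\]
If the image of $(f,f')$ is zero, then the coefficient of $t_2$ gives $f=f'$, and then $(t_1-t_3)f=0$. So the map is injective. It is bijective onto the kernel because $2ab-(a+b)=(a-1)b+a(b-1)$.
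\end{proof}

Consider the Grothendieck ring of finite-dimensional weighted $\Gamma$-modules under $\oplus$ and $\otimes$, with no relations imposed for non-split exact sequences. By the Krull--Schmidt theorem, two modules have the same class exactly when they are isomorphic. We write $v=[V]$.

\begin{prop}\label{prop:cheb}
If $n$ is round, then $[P_n]=Q_n(v)$.
\end{prop}
\begin{proof}
Lemma \ref{lem:split} with $b=1$ gives $[P_{a+1}]=v[P_a]-[P_{a-1}]$ for $1\le a<p$. This proves the claim for $n\le p$. With $a=b=p$, the lemma gives
\[
[P_{2p}]=[P_p]\,T(v),\qquad\text{where }T=vQ_p-2Q_{p-1}.
\]
From $Q_n(s+s^{-1})=(s^n-s^{-n})/(s-s^{-1})$ we get $T(s+s^{-1})=s^p+s^{-p}$. Hence $Q_{pn}(v)=Q_p(v)\,Q_n(T(v))$ for all $n$.

For a module $M$, let $M'$ be its Frobenius twist, obtained by multiplying all weights by $p$ and replacing $\rho(\lambda)$ with $\rho(\lambda^p)$. Twisting is an endomorphism of the Grothendieck ring. The module $P_n'$ consists of the polynomials in $t^p$ of degree less than $pn$, so multiplication of polynomials gives $P_p\otimes P_n'\cong P_{pn}$.

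For $n=2$ this says $[P_p][V']=[P_p]\,T(v)$. Therefore $[P_p]\,f([V'])=[P_p]\,f(T(v))$ for every $f\in\Z[v]$. If the claim holds for $n$, then
\[
[P_{pn}]=[P_p]\,Q_n([V'])=Q_p(v)\,Q_n(T(v))=Q_{pn}(v).
\]
Induction on the power of $p$ dividing $n$ finishes the proof.
\end{proof}

\section{Tensor products with thin modules}

\begin{nota}
Fix a round number $n=aq$, where $q=p^i$. Let $G=\bigotimes_{j\ge i}A_j$, the span of the $y^{[m]}$ with $q\mid m$. It is both a subalgebra and a quotient algebra of $\Gamma$. Put
\[
E_{\ge i}=\Ext_G(\Fp,\Fp)=\bigotimes_{j\ge i}E_j,\qquad L=A_i/(\fy_i^a)\,[n-1].
\]
We regard $L$ as a $G$-module killed by the $\fy_j$ with $j>i$. Then \eqref{eq:cyclic} reads $P_n\cong\Gamma\otimes_GL$. A finite-dimensional $\Gamma$-module $W$ is \emph{thin} (for $n$) if its weights lie strictly between $-q$ and $q$. In that case $y^{[m]}$ kills $W$ and its dual $W^*$ for all $m\ge q$.
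\end{nota}

\begin{prop}\label{prop:thin}
Let $W$ be thin, and let $A_i$ act on $L\otimes W$ through $L$. There is an isomorphism of $E_{\ge i}$-modules
\[
\Ext_\Gamma(P_n\otimes W,\Fp)\cong\Ext_{A_i}(L\otimes W,\Fp)\otimes\bigotimes_{j>i}E_j.
\]
For $j<i$, the class $\beta_j$ acts as zero, and $\alpha_j$ acts as $\alpha_i\theta_j^*$ with $\theta_j=1\otimes y^{[q-p^j]}$.
\end{prop}
\begin{proof}
For any $\Gamma$-module $Z$, the tensor--hom adjunction and Shapiro's lemma give
\begin{equation}\label{eq:adj}
\Ext_\Gamma(P_n\otimes W,Z)\cong\Ext_\Gamma(P_n,W^*\otimes Z)\cong\Ext_G(L,W^*\otimes Z).
\end{equation}
These isomorphisms are natural in $Z$ and commute with connecting homomorphisms.

Suppose that $\Gamma$ acts on $Z$ through its quotient $G$, and let $q\mid m$. In the sum $\sum_cy^{[c]}\otimes y^{[m-c]}$ acting on $W^*\otimes Z$, a non-zero term needs both $c<q$ and $q\mid c$, so $c=0$. Thus $G$ acts on $W^*\otimes Z$ through $Z$ alone, and \eqref{eq:adj} becomes an isomorphism of $\delta$-functors on $G$-modules
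\begin{equation}\label{eq:delta}
\Ext_\Gamma(P_n\otimes W,Z)\cong\Ext_G(L\otimes W,Z).
\end{equation}
Yoneda products with classes of $E_{\ge i}$ are composites of connecting homomorphisms for $G$-modules. Taking $Z=\Fp$ and applying the K\"unneth theorem gives the first claim.

By \eqref{eq:adj}, a general class $\xi\in E$ acts as follows. Tensor an extension representing $\xi$ with $W^*$, restrict it to $G$, and compose with the resulting class in
\[
\Ext_G(W^*,W^*)=\End_{\Fp}(W^*)\otimes E_{\ge i}.
\]
Let $j<i$. In degree $2$, this group has all its weights greater than $2pq-2q\ge2q$. The class $\beta_j$ has weight $2p^{j+1}\le2q$, so it acts as zero.

The class $\alpha_j$ is represented by $Z=A_j/(\fy_j^2)$, on which $y^{[m]}$ vanishes unless $m$ is $0$ or $p^j$. For $l\ge i$, the element $\fy_l$ therefore acts on $W^*\otimes Z$ as $y^{[p^l-p^j]}\otimes\fy_j$. This is zero for $l>i$, because then $p^l-p^j\ge q$. So the resulting class is $y^{[q-p^j]}\otimes\alpha_i$. Finally, $y^{[m]}$ acts on $W^*$ as $(-1)^m$ times the transpose of its action on $W$, and $(-1)^{q-p^j}=1$ in $\Fp$.
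\end{proof}

\begin{lem}\label{lem:summand}
Let $M$ be a direct summand of $P_n\otimes W$, with $W$ thin. The description in Proposition \ref{prop:thin} holds for $\Ext_\Gamma(M,\Fp)$, with $L\otimes W$ replaced by a summand $L\otimes U$ and with $\theta_j$ replaced by its component $L\otimes U\to L\otimes U$. If $M\ne0$, then $M$ determines $n$.
\end{lem}
\begin{proof}
Let $e$ be an idempotent with image $M$. It induces an endomorphism of the $\delta$-functor \eqref{eq:delta}. By Yoneda's lemma and the universality of $\Ext_G$, this endomorphism is $\bar e^*$ for an idempotent $\bar e$ of $L\otimes W$. Since $L$ is indecomposable, the image of $\bar e$ is isomorphic to $L\otimes U$ for some weighted vector space $U$. The $E$-module $\Ext_\Gamma(M,\Fp)$ is the image of $\bar e^*$. On it, $\alpha_j$ acts as $\bar e^*\alpha_i\theta_j^*\bar e^*=\alpha_i(\bar e\theta_j\bar e)^*$.

The minimal relations of the cyclic $G$-module $L$ are $\fy_i^a$, of weight $-2n$, and the $\fy_l$ with $l>i$, of lower weight. So if $M\ne0$, the lowest weight of $\Ext^1_\Gamma(M,\Fp)$ exceeds the lowest weight of $\Ext^0_\Gamma(M,\Fp)$ by exactly $2n$.
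\end{proof}

\section{Proof of Theorem \ref{thm:C} and its corollary}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Expand $F=v^u$ as in \eqref{eq:division}. Separate the positive and negative coefficients of $F_n$ to write $F_n(v)=[W_n^+]-[W_n^-]$. Each $W_n^\pm$ is a sum of modules $V^{\otimes r}$ with $r\le\deg F_n<p^i$, so it is thin for $n=ap^i$. By Proposition \ref{prop:cheb}, equation \eqref{eq:division} becomes an isomorphism
\begin{equation}\label{eq:stable}
V^{\otimes u}\oplus\bigoplus_nP_n\otimes W_n^-\cong\bigoplus_nP_n\otimes W_n^+.
\end{equation}
By Lemma \ref{lem:summand}, terms with different $n$ have no indecomposable summand in common. The Krull--Schmidt theorem then gives
\[
V^{\otimes u}\cong\bigoplus_nM_n,\qquad M_n\oplus(P_n\otimes W_n^-)\cong P_n\otimes W_n^+.
\]

Apply Lemma \ref{lem:summand} to each $M_n$. Comparing $\Ext^0$ in the second isomorphism shows that the resulting space $U$ has Poincar\'e polynomial $F_n(s+s^{-1})$. Put $U_n=U[n-1-u]$, and collect the terms with the same $i$. Since $B_u\cong V^{\otimes u}[-u]$, this is the asserted decomposition. Only $i\le h$ occurs, because $F_n\ne0$ forces $n\le u+1<p^{h+1}$.

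Finally, $y^{[p^i-p^j]}$ can be non-zero on $W_n^+$ only if $p^i-p^j\le\deg F_n\le u+1-p^i$. For $j<i$ this implies $u\ge2p-2$.
\end{proof}

\begin{rem}\label{rem:explicit}
Applying $\Ext_\Gamma(-,\Fp)$ to \eqref{eq:stable} gives
\[
\Ext_\Gamma(V^{\otimes u},\Fp)\oplus\mathcal E^-\cong\mathcal E^+,
\]
where Proposition \ref{prop:thin} describes the $E$-modules $\mathcal E^\pm$ with every operator explicit. Finitely generated bigraded $E$-modules have finite-dimensional endomorphism rings, so they satisfy the Krull--Schmidt theorem. The displayed formula therefore determines the $E$-module $\Ext_\Gamma(B_u,\Fp)$ up to isomorphism.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
The definition of $\bM_g^{\Fp}$ gives $\bM_g^{\Fp}\cong(\bM_1^{\Fp})^{\otimes g}$. As $p$ is odd, $\bM_1^{\Fp}[1]\cong V\oplus\Fp^2$. Hence $\bM_g^{\Fp}[g]$ has class $(v+2)^g$, that is,
\begin{equation}\label{eq:Mg}
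\bM_g^{\Fp}\cong\bigoplus_{u=0}^gB_u[u-g]^{\oplus\binom gu2^{g-u}}.
\end{equation}
The minimal resolution of $A_i/(\fy_i^a)$ has differentials alternating between $\fy_i^a$ and $\fy_i^{p-a}$. So $\Ext_{A_i}(A_i/(\fy_i^a),\Fp)$ has Poincar\'e series
\[
\frac{1+zs^{2ap^i}}{1-z^2s^{2p^{i+1}}}.
\]
The case $a=1$ gives the series of $E_i$. The formula now follows from Theorems \ref{thm:B} and \ref{thm:C}, since \eqref{eq:division} is linear in $F$.
\end{proof}

We end by showing that the operators $\theta_j$ cannot be dropped.

\begin{prop}\label{prop:counter}
Let $p$ be a prime and $u=2p-2$. No choice of finitely generated modules $N_{u,i}$ gives an isomorphism of $E$-modules as in Theorem \ref{thm:C} with all $\theta_j=0$.
\end{prop}
\begin{proof}
In a module of that form, every class killed by $\beta_0$ is killed by $\alpha_0$. Indeed, both classes act as zero on the summands with $i\ge1$. For $i=0$, split $N_{u,0}$ into cyclic modules. A free one contributes a summand on which both classes act as zero. A non-free one contributes a summand on which $\beta_0$ is injective.

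On the other hand, Lemma \ref{lem:split} with $b=1$ shows that $P_p$ is a summand of $V^{\otimes(p-1)}$. So $P_p\otimes P_p$ is a summand of $B_u[u]$. Apply Proposition \ref{prop:thin} with $n=p$ and $W=P_p$. It shows that $\Ext_\Gamma(P_p\otimes P_p,\Fp)$ is free over $E_{\ge1}$ on a shift of $P_p^*$, that $\beta_0$ acts as zero, and that $\alpha_0$ acts as $\alpha_1\theta_0^*$. This last operator is non-zero, because $y^{[p-1]}t^{p-1}=1$ in $P_p$.
\end{proof}

\begin{rem}
For $p=2$ the phenomenon can be checked by hand. The module $B_2$ is free over $A_0$. Let $\xi\colon B_2\to\bF_2[-2]$ be the module map with $\xi(z_1)=\xi(z_2)=1$. If $\alpha_0\xi$ were zero, then $\xi$ would lift to $A_0[-2]$. For weight reasons the lift would kill $1$, and hence $z_1z_2=\fy_1\cdot1$. But $z_1z_2=\fy_0\cdot z_1$ must have non-zero image. So $\alpha_0\xi\ne0$.

In the proof of \cite[Theorem C]{BS}, the action of $\alpha_0$ is read off from a collapsing spectral sequence. This shows only that $\alpha_0$ acts as zero on the associated graded, and $\alpha_1\theta_0^*$ is a hidden extension. By \eqref{eq:Mg}, it occurs in $H_*(C_\bullet(\sg);\Fp)$ whenever $p$ is odd and $g\ge2p-2$. So the list of summands in \cite[Corollary C.1]{BS} is also incomplete in that range. The additive computation of \cite{BS} is unaffected.
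\end{rem}

\end{document}
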